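\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd,enumerate}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cin}{\mathcal{C}^\infty}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fm}{\mathscr{F}}
\newcommand{\mx}{\mathfrak{X}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ldr}[1]{{\pounds}_{#1}}
\newcommand{\A}{\underline{A}}
\newcommand{\E}{\underline{E}}
\newcommand{\uC}{\underline{C}}
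\newcommand{\uD}{\underline{D}}
\newcommand{\uS}{\underline{S}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\title{Poisson and linear structures on Lie $n$-algebroids: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives short, complete proofs of the two theorems of Jotz, Mehta and Papantonis on modules over Lie $n$-algebroids. The characterisation of Poisson Lie $n$-algebroids by a morphism from the coadjoint to the adjoint module is read off from the graph of that morphism, and the symplectic case follows. The correspondence between decomposed VB-Lie $n$-algebroids and $(n+1)$-term representations up to homotopy is obtained from the eigenspaces of one automorphism, the multiplication by $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie $n$-algebroid is a non-negatively graded manifold $\M$ of degree $n$ with a homological vector field $\Q$. Jotz, Mehta and Papantonis \cite{JMP} represent such an object on differential graded modules over its functions. This extends the modules of Vaintrob \cite{Va} and the representations up to homotopy of \cite{AC,GM}, which concern $n=1$.

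Their main theorem \cite[\S4.3]{JMP} states that a Poisson bracket of degree $-n$ is compatible with $\Q$ exactly when the induced map $\sharp$ from $1$-forms to vector fields is a morphism of modules. The structure is symplectic exactly when $\sharp$ is an isomorphism. Their second theorem \cite[\S6.3]{JMP} identifies the VB-Lie $n$-algebroid structures on a decomposed double vector bundle with representations up to homotopy on its side and core. Both are proved there by computing with the structure maps, which suggests the following question.

\begin{question*}
Can the two theorems be derived without expanding $\Q$ or any of the brackets?
\end{question*}

They can, because each hypothesis is an invariance property. The Poisson bracket is compatible with $\Q$ if and only if the graph of $\sharp$ is invariant under the differential, and this is visible on the generators of the graph (Theorem \ref{thm:poisson}). A Lie $n$-algebroid structure on a double vector bundle is linear if and only if it is invariant under the multiplication by $2$. The base algebroid and the dual of the representation are then the restrictions of $\Q$ to the eigenspaces for the eigenvalues $1$ and $2$ (Theorem \ref{thm:vb}). Both theorems are obtained for all $n$ and with no additional hypothesis. No result of \cite{JMP} is used, only its definitions.

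\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the conventions. Section \ref{sec:poisson} proves the theorem on Poisson structures and its corollaries. Section \ref{sec:vb}, which is independent of Section \ref{sec:poisson}, proves the theorem on VB-Lie $n$-algebroids.

\subsection*{Relation to other work}
The conventions and comparisons here refer to the arXiv version of \cite{JMP}. The thesis \cite{Pa} extends the first theorem to $\mathbb Z$-graded manifolds and the second to an equivalence of categories.

The first theorem has its origin in the work of Mackenzie and Xu \cite{MX} on Lie bialgebroids. Its proof in \cite{JMP} is already brief: the operator $\ldr{\Q}\sharp+\sharp\ldr{\Q}$ is applied to an exact form, and the result is expanded on a second function. The saving here is therefore modest. The graph argument removes that expansion, and it includes the passage from exact forms to all forms, which is left implicit there. It starts from the same Hamiltonian form \eqref{eq:compat} of the compatibility condition, which is noted in \cite{JMP}. Studying $\sharp$ through its graph is a standard device of Dirac geometry \cite{Co}.

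The saving is larger for the second theorem. The cases $n=1$ and $n=2$ are treated in \cite{GM} and \cite{Sh}. The general argument in \cite{JMP} works on the dual double vector bundle, and it leaves to the reader both a componentwise computation with the multibrackets and the verification of the converse. Here one eigenvalue equation handles all brackets and both directions. The idea of expressing linearity through homotheties belongs to Grabowski and Rotkiewicz \cite{GR}. Bursztyn, Cabrera and del Hoyo \cite{BCH} applied it to VB-algebroids, and Bruce, Grabowski and Vitagliano \cite{BGV} obtained the associated module as the space of cochains of weight one; see also \cite{Va,Me}. Section \ref{sec:vb} carries their idea over to all $n$. Since it uses a single invertible homothety, it needs only the elementary Lemma \ref{lem:scaling} in place of the theory of monoid actions.

\section{Preliminaries}\label{sec:prelim}

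Everything is smooth and vector bundles have finite rank. Modules are sheaves, so that ``generated'' means ``locally generated''. Elements are homogeneous whenever their degree $|\cdot|$ appears.

\subsection{Lie $n$-algebroids and their modules}

An \emph{$[n]$-manifold} $\M$ over $M$ has a graded commutative sheaf of functions $\cin(\M)$, which locally is freely generated over $C^\infty(M)$ by finitely many elements of degrees $1,\dots,n$. These elements, together with coordinates on $M$, form \emph{coordinates} $z^a$ on $\M$. A vector field is a graded derivation of $\cin(\M)$. Locally it is determined by its values on the $z^a$, and these can be prescribed freely. A \emph{Lie $n$-algebroid} is an $[n]$-manifold with a vector field $\Q$ of degree $1$ that is \emph{homological}, i.e.\ $\Q^2=0$.

A \emph{left DG module} is a locally free graded $\cin(\M)$-module with an operator $\D$ of degree $1$ such that $\D^2=0$ and
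\begin{equation}\label{eq:leibniz}
\D(\xi\eta)=\Q(\xi)\eta+(-1)^{|\xi|}\xi\,\D(\eta),\qquad \xi\in\cin(\M).
\end{equation}
The Koszul rule $\eta\xi=(-1)^{|\xi||\eta|}\xi\eta$ identifies left DG modules with right ones, and it preserves the differentials and the morphisms of degree $0$. The shift $[k]$ lowers degrees by $k$ and changes neither the left action nor the differential.

A \emph{representation up to homotopy} on a graded vector bundle $\E\to M$ is a DG module structure on $\cin(\M)\otimes\Gamma(\E)$. Representations $\D$ on $\E$ correspond bijectively to representations $\D^*$ on $\E^*$ by the usual duality
\begin{equation}\label{eq:dual}
\Q\langle\psi,\eta\rangle=\langle\D^*\psi,\eta\rangle+(-1)^{|\psi|}\langle\psi,\D\eta\rangle .
\end{equation}
Indeed, by \eqref{eq:leibniz} this identity need only hold on dual local frames, where it determines the matrix of either operator from that of the other. Applying $\Q$ once more gives $\langle(\D^*)^2\psi,\eta\rangle=-\langle\psi,\D^2\eta\rangle$, so one operator squares to zero if and only if the other does.

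\subsection{Anchor and multibrackets}\label{sec:brackets}

A graded vector bundle $\uD=D_1[1]\oplus\dots\oplus D_n[n]$ over a manifold $V$ defines a \emph{split} $[n]$-manifold with functions $\Gamma(\uS(\uD^*))$. Write $\hat s$ for the contraction with a section $s$. A homological vector field $\Q$ has an anchor $\rho\colon D_1\to TV$ and multibrackets, which are given by
\[
\rho(s)f=\hat s(\Q f),\qquad
\langle\varepsilon,\lb s_1,\dots,s_i\rb\rangle
=\pm\bigl([\dots[\Q,\hat s_1],\dots,\hat s_i]\,\varepsilon\bigr)_0 .
\]
Here $f\in C^\infty(V)$, $\varepsilon\in\Gamma(\uD^*)$, the subscript denotes the component of degree $0$, and the sign depends only on $i$ and the degrees. We use two standard facts \cite{BP,SZ}. First, the anchor and the brackets determine $\Q$. Second, the brackets are $C^\infty(V)$-multilinear, except that the binary one obeys the Leibniz rule with respect to $\rho$. Hence $\Q$ is determined by $\rho$ and by the brackets of any generating set of sections.

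Let $h$ be an automorphism of $\uD$ over a diffeomorphism $h_V$, and put $h_*s=h\circ s\circ h_V^{-1}$. By the formulas above, the anchor and brackets of $(h^\star)^{-1}\circ\Q\circ h^\star$ are those of $\Q$ transported by $h$. Therefore $\Q$ commutes with $h^\star$ if and only if
\begin{equation}\label{eq:natural}
\rho\circ h=Th_V\circ\rho
\qquad\text{and}\qquad
h_*\lb s_1,\dots,s_i\rb=\lb h_*s_1,\dots,h_*s_i\rb
\end{equation}
for all $i\geq1$ and all $s_1,\dots,s_i$ in a generating set.

\section{Differential graded modules and Poisson structures}\label{sec:poisson}

This section fixes the signs in the adjoint and coadjoint modules and then proves the main theorem of \cite{JMP}.

\subsection{Adjoint and coadjoint modules}\label{sec:adjoint}

The \emph{adjoint module} is the sheaf $\mx(\M)$ of vector fields with the differential $\ldr{\Q}=[\Q,\cdot\,]$. The \emph{coadjoint module} is the sheaf $\Omega^1(\M)$, which is generated by the exact forms and graded by $|\diff\xi|=|\xi|$. As in \cite{JMP}, the de Rham differential is odd, so that
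\[
\ldr{\Q}\diff\xi=-\diff\,\Q(\xi),\qquad \omega\xi=(-1)^{(|\omega|+1)|\xi|}\xi\omega .
\]
The left coadjoint module has the differential $\ldr{\Q}$, and the right one has the differential $\delta:=-\ldr{\Q}$. The Koszul rule turns the latter into a left DG module with
\begin{equation}\label{eq:dot}
\xi\cdot\omega=(-1)^{|\xi|}\xi\omega,\qquad \delta(\diff\xi)=\diff\,\Q(\xi).
\end{equation}
An \emph{anti-morphism} of left modules is a map $\mu$ with $\mu(\xi\omega)=(-1)^{|\xi|}\xi\mu(\omega)$ that anticommutes with the differentials. Thus, for a map $\Omega^1(\M)\to\mx(\M)[-n]$, being an anti-morphism of left DG modules and being a morphism of right DG modules are the same condition.\footnote{In \cite{JMP} the right action on vector fields is normalised with a different sign. This affects only the sign in the right linearity of $\sharp$, which does not involve $\Q$. In either convention the condition in Theorem \ref{thm:poisson} is $\sharp\circ\ldr{\Q}=-\ldr{\Q}\circ\sharp$.} Both say that it is a morphism of left DG modules for the structure \eqref{eq:dot}, which is the structure used below.

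\subsection{Poisson Lie $n$-algebroids}

Let $\{\cdot\,,\cdot\}$ be a Poisson bracket of degree $-n$ on $\M$. In particular
\[
\{\xi,\zeta\}=-(-1)^{(|\xi|-n)(|\zeta|-n)}\{\zeta,\xi\},
\]
and $\X_\xi:=\{\xi,\cdot\,\}$ is a vector field of degree $|\xi|-n$.

\begin{definition}
The triple $(\M,\Q,\{\cdot\,,\cdot\})$ is a \emph{Poisson Lie $n$-algebroid} if $\Q$ is a graded derivation of the bracket, that is, if
\begin{equation}\label{eq:compat}
[\Q,\X_\xi]=\X_{\Q(\xi)}\qquad\text{for all }\xi\in\cin(\M).
\end{equation}
It is a \emph{symplectic Lie $n$-algebroid} if, in addition, the $\X_\xi$ generate $\mx(\M)$.
\end{definition}

The map $\sharp\colon\Omega^1(\M)\to\mx(\M)[-n]$ of \cite{JMP} is the linear map with
\[
\sharp(\xi\cdot\diff\eta)=\xi\X_\eta .
\]
To see that it is well defined, recall that contraction satisfies $i_\X(\xi\cdot\diff\eta)=(-1)^{|\X||\xi|}\xi\X(\eta)$. By skew-symmetry, $\sharp$ is then given by the intrinsic formula
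\begin{equation}\label{eq:sharp}
(\sharp\omega)(\zeta)=-(-1)^{(|\omega|-n)(|\zeta|-n)}\,i_{\X_\zeta}\omega .
\end{equation}

\begin{theorem}\label{thm:poisson}
For a Lie $n$-algebroid $(\M,\Q)$ with a Poisson bracket of degree $-n$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(\M,\Q,\{\cdot\,,\cdot\})$ is a Poisson Lie $n$-algebroid.
\item $\sharp$ is an anti-morphism of left DG modules, i.e.\ $\sharp\circ\ldr{\Q}=-\ldr{\Q}\circ\sharp$.
\item $\sharp$ is a morphism of right DG modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Both (ii) and (iii) say that the graph of $\sharp$ is stable under $\delta\oplus\ldr{\Q}$. The graph is the submodule generated by the pairs $(\diff\xi,\X_\xi)$, so by the Leibniz rule it is stable if and only if it contains their images $(\diff\,\Q(\xi),[\Q,\X_\xi])$. This is condition \eqref{eq:compat}.
\end{proof}

\begin{corollary}\label{cor:symplectic}
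The triple $(\M,\Q,\{\cdot\,,\cdot\})$ is a symplectic Lie $n$-algebroid if and only if $\sharp$ is an anti-isomorphism of left DG modules, or equivalently an isomorphism of right DG modules.
\end{corollary}

\begin{proof}
The $\X_\xi$ generate the image of $\sharp$. In view of the theorem, it remains to show that $\sharp$ is injective when they generate $\mx(\M)$. If $\sharp\omega=0$, then \eqref{eq:sharp} shows that $i_{\X_\zeta}\omega=0$ for all $\zeta$. Hence $i_\X\omega=0$ for every vector field $\X$, and $\omega=0$.
\end{proof}

The differentials $\ldr{\Q}$ and $-\ldr{\Q}$ have the same cohomology, so the next statement holds for both the left and the right modules.

\begin{corollary}
On a Poisson Lie $n$-algebroid, $\sharp$ induces a map $H^\bullet(\M,\Omega^1)\to H^{\bullet-n}(\M,\mx)$. It is bijective in the symplectic case.
\end{corollary}

\section{Split VB-Lie $n$-algebroids}\label{sec:vb}

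This section determines the eigenspaces of one homothety of a double vector bundle and deduces the second theorem of \cite{JMP} from them.

\subsection{Double vector bundles and the multiplication by $2$}

The only analytic input is the following form of Euler's theorem on homogeneous functions.

\begin{lemma}\label{lem:scaling}
Let $f$ be a smooth map between finite-dimensional vector spaces and let $k\le1$ be an integer. Then $f(2w)=2^kf(w)$ for all $w$ if and only if $f$ is linear $(k=1)$, constant $(k=0)$ or zero $(k<0)$. Moreover, a smooth map $\phi$ between the total spaces of two vector bundles is a vector bundle morphism if and only if $\phi(2e)=2\phi(e)$ for all $e$.
\end{lemma}

\begin{proof}
The identity gives $f(w)=2^{jk}f(2^{-j}w)$ for all $j\in\mathbb N$. As $j\to\infty$, the right side tends to $0$ if $k<0$, and to $f(0)$ if $k=0$. If $k=1$, then $f(0)=0$ and the limit is $\diff_0f(w)$. Similarly, for $e$ in the fibre over $m$, the points $\phi(2^{-j}e)=2^{-j}\phi(e)$ lie in a single fibre and tend to $\phi(0_m)$. So $\phi$ maps fibres to fibres, and the case $k=1$ applies. The converse statements are clear.
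\end{proof}

Fix a vector bundle $V$ and graded vector bundles $\A=\bigoplus_{i=1}^nA_i[i]$ and $\uC=\bigoplus_{i=1}^nC_i[i]$ over $M$. The \emph{decomposed graded double vector bundle} with sides $V$ and $\A$ and core $\uC$ is
\[
\uD=V\times_M\A\times_M\uC .
\]
It is a vector bundle over $V$ and over $\A$. Let $\N$ and $\M$ be the split $[n]$-manifolds defined by $\uD\to V$ and $\A\to M$, and put
\[
\E=V[0]\oplus C_1[1]\oplus\dots\oplus C_n[n].
\]
The multiplication by $2$ in the bundle $\uD\to\A$ is the map
\[
h(v,a,c)=(2v,a,2c).
\]
It is an automorphism of the graded vector bundle $\uD\to V$ over $h_V(v)=2v$, so it acts on sections and on functions.

A section of $\uD\to V$ has the form $s(v)=(v,a(v),c(v))$. It is called \emph{linear} if, on each fibre of $V$, the map $a$ is constant and $c$ is linear. It is called \emph{core} if $a=0$ and $c$ is constant on each fibre. Sections of these two kinds generate all sections over $C^\infty(V)$. The equation $h_*s=2^ks$ reads
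\[
a(2v)=2^{-k}a(v),\qquad c(2v)=2^{1-k}c(v).
\]
By Lemma \ref{lem:scaling},
\begin{equation}\label{eq:sections}
h_*s=2^ks\quad\Longleftrightarrow\quad s\text{ is }
\begin{cases}
\text{linear}&\text{for }k=0,\\
\text{core}&\text{for }k=1,\\
\text{zero}&\text{for }k\ge2.
\end{cases}
\end{equation}

A function on $\N$ is a finite sum of maps $F_r\colon V\to\uS(\A^*)\otimes\uS^r(\uC^*)$ over $M$. Let $\Fm_k$ be the sheaf on $M$ of those functions $F$ with $h^\star F=2^kF$. This equation reads $F_r(2v)=2^{k-r}F_r(v)$ for all $r$. For $k=0$, the lemma says that $F_0$ is fibrewise constant and the other $F_r$ vanish. For $k=1$, it says that $F_0$ is fibrewise linear, $F_1$ is fibrewise constant and the other $F_r$ vanish. That is,
\begin{equation}\label{eq:functions}
\Fm_0=\cin(\M),\qquad \Fm_1=\cin(\M)\otimes\Gamma(\E^*).
\end{equation}

\subsection{VB-Lie $n$-algebroids and $(n+1)$-representations}

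The following is the definition of \cite[\S6.3]{JMP}, with the conditions on the brackets gathered into one.

\begin{definition}\label{def:vb}
A \emph{VB-Lie $n$-algebroid structure} on $(\uD,V,\A,M)$ is a homological vector field $\Q$ on $\N$ with the following properties.
\begin{enumerate}[(i)]
\item The anchor $D_1\to TV$ and the unary brackets $D_{j+1}\to D_j$ are morphisms of double vector bundles.
\item For $i\geq2$, a bracket of $k$ core sections and $i-k$ linear sections is linear if $k=0$, core if $k=1$, and zero if $k\ge2$.
\end{enumerate}
It \emph{lies over} a homological vector field $\Q_{\A}$ on $\M$ if the projection $\N\to\M$ is a morphism of Lie $n$-algebroids, i.e.\ if $\Q$ restricts to $\Q_{\A}$ on $\cin(\M)$.
\end{definition}

\begin{proposition}\label{prop:invariance}
A homological vector field on $\N$ is a VB-Lie $n$-algebroid structure if and only if it commutes with $h^\star$.
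\end{proposition}

\begin{proof}
Apply \eqref{eq:natural} with the linear and core sections as generators. The anchor and the unary brackets are always linear over $V$. So they are morphisms of double vector bundles if and only if they are also vector bundle morphisms for the structures $D_j\to A_j$ and $TV\to TM$. In these bundles the multiplication by $2$ is $h$ and $Th_V$, respectively. By Lemma \ref{lem:scaling}, condition (i) is therefore equivalent to the part of \eqref{eq:natural} that concerns $\rho$ and $i=1$.

For $i\ge2$, take $k$ core sections and $i-k$ linear ones. By \eqref{eq:sections}, the second equation in \eqref{eq:natural} becomes
\[
h_*\lb s_1,\dots,s_i\rb=2^k\lb s_1,\dots,s_i\rb .
\]
By \eqref{eq:sections} again, this is condition (ii).
\end{proof}

\begin{theorem}\label{thm:vb}
Every VB-Lie $n$-algebroid structure on $(\uD,V,\A,M)$ lies over a unique Lie $n$-algebroid structure $\Q_{\A}$ on $\A$. For each $\Q_{\A}$, the structures lying over it are in bijection with the representations up to homotopy of $(\A,\Q_{\A})$ on $V[0]\oplus C_1[1]\oplus\dots\oplus C_n[n]$.
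\end{theorem}

\begin{proof}
A vector field $\Q$ of degree $1$ that commutes with $h^\star$ preserves the eigenspaces \eqref{eq:functions}. It thus restricts to a vector field $\Q_{\A}$ on $\M$ and to an operator $\D^*$ on $\Fm_1$, of degree $1$, which satisfies the Leibniz rule \eqref{eq:leibniz} with respect to $\Q_{\A}$.

Every such pair $(\Q_{\A},\D^*)$ arises from exactly one $\Q$. Indeed, coordinates $z^a$ on $\M$ and a homogeneous local frame $y^b$ of $\E^*$ together form coordinates on $\N$. So a vector field on $\N$ is determined by its values on $\Fm_0$ and $\Fm_1$, and the only candidate is
\[
\Q=\sum_a\Q_{\A}(z^a)\,\partial_{z^a}+\sum_b\D^*(y^b)\,\partial_{y^b}.
\]
It restricts to $\Q_{\A}$ on $\Fm_0$, and hence to $\D^*$ on $\Fm_1$ by the Leibniz rule. By uniqueness these local vector fields glue. The result commutes with $h^\star$, since $\Q$ and $(h^\star)^{-1}\circ\Q\circ h^\star$ agree on $\Fm_0$ and $\Fm_1$.

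Finally, $\Q^2=\frac12[\Q,\Q]$ is a vector field, so it vanishes if and only if its restrictions $\Q_{\A}^2$ and $(\D^*)^2$ do. By Proposition \ref{prop:invariance}, VB-Lie $n$-algebroid structures are therefore in bijection with pairs of a homological vector field on $\M$ and a representation of it on $\E^*$. The duality \eqref{eq:dual} converts the latter into a representation on $\E$.
\end{proof}

\begin{remark}
The operator $\D^*$ is the restriction of $\Q$ to $\Gamma(V^*)$ and $\Gamma(\uC^*)$, extended by the Leibniz rule, so the bijection is the one of \cite{JMP}. The map $h$, and with it the DG module $\Fm_1$, does not depend on the decomposition of $\uD$, which enters only through the identification \eqref{eq:functions}. Different decompositions of one VB-Lie $n$-algebroid therefore give isomorphic representations.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} C.~Arias Abad and M.~Crainic, \emph{Representations up to homotopy of Lie algebroids}, J. Reine Angew. Math. \textbf{663} (2012), 91--126.

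\bibitem{BP} G.~Bonavolont\`a and N.~Poncin, \emph{On the category of Lie $n$-algebroids}, J. Geom. Phys. \textbf{73} (2013), 70--90.

\bibitem{BGV} A.~J.~Bruce, J.~Grabowski and L.~Vitagliano, \emph{Representations up to homotopy from weighted Lie algebroids}, J. Lie Theory \textbf{28} (2018); arXiv:1705.02114.

\bibitem{BCH} H.~Bursztyn, A.~Cabrera and M.~del Hoyo, \emph{Vector bundles over Lie groupoids and algebroids}, Adv. Math. \textbf{290} (2016), 163--207.

\bibitem{Co} T.~J.~Courant, \emph{Dirac manifolds}, Trans. Amer. Math. Soc. \textbf{319} (1990), 631--661.

\bibitem{GR} J.~Grabowski and M.~Rotkiewicz, \emph{Higher vector bundles and multi-graded symplectic manifolds}, J. Geom. Phys. \textbf{59} (2009), 1285--1305.

\bibitem{GM} A.~Gracia-Saz and R.~A.~Mehta, \emph{Lie algebroid structures on double vector bundles and representation theory of Lie algebroids}, Adv. Math. \textbf{223} (2010), 1236--1275.

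\bibitem{JMP} M.~Jotz, R.~A.~Mehta and T.~Papantonis, \emph{Modules and representations up to homotopy of Lie $n$-algebroids}, J. Homotopy Relat. Struct. \textbf{18} (2023); arXiv:2001.01101.

\bibitem{MX} K.~C.~H.~Mackenzie and P.~Xu, \emph{Lie bialgebroids and Poisson groupoids}, Duke Math. J. \textbf{73} (1994), 415--452.

\bibitem{Me} R.~A.~Mehta, \emph{Lie algebroid modules and representations up to homotopy}, Indag. Math. \textbf{25} (2014), 1122--1134.

\bibitem{Pa} T.~Papantonis, \emph{$\mathbb Z$-graded supergeometry: Differential graded modules, higher algebroid representations, and linear structures}, PhD thesis, G\"ottingen, 2021; arXiv:2106.14752.

\bibitem{Sh} Y.~Sheng, \emph{Categorification of VB-Lie algebroids and VB-Courant algebroids}, arXiv:2007.09444.

\bibitem{SZ} Y.~Sheng and C.~Zhu, \emph{Higher extensions of Lie algebroids}, Commun. Contemp. Math. \textbf{19} (2017); arXiv:1103.5920.

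\bibitem{Va} A.~Yu.~Vaintrob, \emph{Lie algebroids and homological vector fields}, Russian Math. Surveys \textbf{52} (1997), 428--429.

\end{thebibliography}

\end{document}
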